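# Leray–Hopf solutions of stochastic power-law flows: arbitrary initial data, and ergodic solutions beyond the exponent 6/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** For power-law fluids with $1<p<2d/(d+2)$ and any additive trace-class noise, we construct probabilistically strong Leray–Hopf solutions from every $L^2$ datum. They satisfy the pathwise energy equality at all times but at most one. The noise may be zero. We also construct a continuum of mixing stationary Leray–Hopf solutions. In dimension three, their range of exponents extends strictly beyond the compactness threshold $6/5$.

## 1. Introduction

Let $d\ge3$, $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ and $p_c=2d/(d+2)$. Let $H$ be the space of mean-zero, divergence-free $L^2$ fields, with norm $\|\cdot\|$. Let $\Pi$ be the projection onto $H$, extended to distributions, and put $\operatorname{Div}=\Pi\operatorname{div}$. We study
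$$du=\operatorname{Div}\big(A(Du)-u\otimes u\big)\,dt+dB,\qquad A(Q)=(\nu_0+\nu_1|Q|)^{p-2}Q. \tag{1}$$
Here $Du$ is the symmetric gradient, $1<p<2$, $\nu_0\ge0$ and $\nu_1>0$. The process $B$ is an $H$-valued Wiener process with trace-class covariance $G\ge0$. Filtrations satisfy the usual conditions.

A *weak solution* is an adapted process with paths in $C_w([0,\infty);H)\cap L^p_{\rm loc}([0,\infty);W^{1,p})$ that satisfies the integrated form of (1). With $e=\|u(0)\|^2$, put
$$\mathcal I_u(t)=2\int_0^t\langle u,dB\rangle+t\operatorname{tr}G,\qquad \mathcal E_u(t)=e+\mathcal I_u(t)-2\int_0^t\!\!\int A(Du):Du. \tag{2}$$
Formally, Itô's formula gives $\|u(t)\|^2=\mathcal E_u(t)$. We call a weak solution

- *Leray–Hopf in mean* if $\mathbf E\|u(t)\|^2\le\mathbf E\,\mathcal E_u(t)$ for all $t$ (the definition used in [2]);
- *pathwise Leray–Hopf* if a.s. $\|u(t)\|^2\le\mathcal E_u(t)$ for all $t$;
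- *conservative* if it is pathwise Leray–Hopf and a.s. equality holds for all $t$ with at most one exception.

### Previous results

For $G=0$ and $p>p_c$, compactness gives solutions for all data (Diening–Růžička–Wolf [10]). For $p<p_c$, Burczak–Modena–Székelyhidi [7] constructed non-unique Leray–Hopf solutions from data produced by their scheme. For arbitrary data they obtained solutions without energy inequality. The generalized solutions of Abbatiello–Feireisl [1] exist for all data, but they carry a Reynolds stress and need not obey the constitutive law.

With noise, Breit [3] constructed martingale solutions for $p>(2d+2)/(d+2)$. Lü–Zhu [13] constructed probabilistically strong solutions without energy inequality for $p<(3d+2)/(d+2)$.

For $p<p_c$ the best stochastic result I know is Berkemeier's [2]. She assumes $\operatorname{tr}((-\Delta)^\sigma G)<\infty$ for some $\sigma>0$, and constructs infinitely many solutions, Leray–Hopf in mean, from certain data. Her main theorem gives infinitely many ergodic stationary ones, which are probabilistically weak.

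Two recent results on neighbouring equations are relevant. Nguyen–Wang [14], following Bruè–Colombo–Kumar [5], constructed 3D Navier–Stokes solutions, without energy inequality, in $C_tW^{1,q}$ for some $q>6/5$. Global existence of admissible weak solutions of the deterministic Euler equations is obtained in [16].

### New results

**Theorem A.** *Let $1<p<p_c$, and let $G\ge0$ be any trace-class operator. Fix any stochastic basis carrying $B$, for instance the one generated by $B$.*

1. *Every $u_0\in H$ is the initial value of a global conservative solution of (1).*
2. *For each $u_0$, either this solution is the only pathwise Leray–Hopf solution, or there are infinitely many conservative solutions.*
3. *The second alternative holds for a dense set of $u_0\in H$.*

A conservative solution is strongly continuous at every non-exceptional time $s$, including $s=0$. It satisfies the energy inequality from every such $s$ to every $t\ge s$. This strong form of the inequality is not obtained for the Cauchy problem in [2]. To my knowledge, part 1 is new even for $G=0$.

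**Theorem B.** *Let $G\neq0$ and $\operatorname{tr}((-\Delta)^\sigma G)<\infty$ for some $\sigma\in(0,1]$. There is $p^*$, with $p^*=p^*(\sigma)>6/5$ if $d=3$ and $p^*=p_c$ if $d\ge4$, such that the following holds for $1<p<p^*$. For some $\gamma>0$, equation (1) has a continuum of stationary solutions with distinct laws. They are Leray–Hopf in mean and have paths in $C^\gamma_{\rm loc}(H^\gamma\cap W^{1+\gamma,p})$. Each is a function of the past increments of a two-sided Wiener process $B$, and $(u,B)$ is mixing, hence ergodic.*

This gives the ergodic solutions of [2], with the same regularity, and makes them probabilistically strong and mixing. For $d=3$ it also crosses the threshold $p_c$.

I do not prove Theorem A for $p=p_c$, I do not exclude the exceptional time, and I claim no pathwise energy inequality in Theorem B.

### Method

Weak limits of approximate solutions do not identify the viscous stress. The main new step (Section 3) repairs this by superposing infinitely many fluids with geometrically decreasing masses. The same construction frees a little energy at the first time a defect of given size appears. That energy pays for the errors of convex integration.

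I use the following known ideas: the Fenchel formulation [1]; weak limits on a fixed probability space [11]; the Baire method [9, 4]; intermittent jets [6, 7]; moving vortices [5, 14]; concentration in time [8]; and iteration in expectation [12].

## 2. Preliminaries

All matrices are symmetric, and $\|\cdot\|_s$ is the norm of $L^s(\mathbb T^d)$. The norms $C^k$ are taken in space and time. We use Korn's inequality freely. We denote by $\mathcal R$ the usual symmetric antidivergence, with $\operatorname{div}\mathcal Rf=f-\int f$. Both $\mathcal R$ and $\mathcal R\partial_i$ are bounded on $L^s$ for $1<s<\infty$. A mollifier of scale $\ell$ is *causal* if its time support lies in $(0,\ell)$.

### The constitutive law

Write $A=\nabla F$ with $F(0)=0$, let $F^*$ be the convex conjugate, and set
$$\phi(Q,S)=F(Q)+F^*(S)-Q:S\ge0.$$
The functions $F$ and $F^*$ grow like $|Q|^p$ and $|S|^{p'}$. The map $A$ is bijective, $\phi(Q,A(Q))=0$, and
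$$(Q-Q'):(S-S')=\phi(Q,S')+\phi(Q',S)-\phi(Q,S)-\phi(Q',S'). \tag{3}$$

The eigenvalues of $F''(Q)$ lie between $p-1$ and $1$ times $(\nu_0+\nu_1|Q|)^{p-2}$. With $g=(\nu_0+\nu_1(|P|+|Q|))^{p-2}$, this gives the standard bounds
$$|A(P)-A(Q)|\le Cg|P-Q|\le C|P-Q|^{p-1},\qquad \phi(P,A(Q))\ge cg|P-Q|^2. \tag{4}$$
(For the first, integrate along the segment if $4|P-Q|\le|P|+|Q|$, and use the triangle inequality otherwise.) By (3) and (4), there is $\kappa\in(0,1)$ with
$$\phi(Q,A(P))\le\kappa\,(A(P)-A(Q)):(P-Q). \tag{5}$$
By (4) and Hölder's inequality, on any finite measure space
$$\|P-Q\|_{L^p}^2\le C(1+\|P\|_{L^p}+\|Q\|_{L^p})^{2-p}\int\phi(P,A(Q)). \tag{6}$$

### Moments

Suppose $\|y(t)\|^2\le k(t)+\mathcal I_y(t)$ a.e., where $k\ge0$ is continuous, adapted and nondecreasing. Localization and the Burkholder–Davis–Gundy and Gronwall inequalities give
$$\mathbf E\sup_{[0,T]}|\mathcal I_y|^j\le C_{j,T}\big(1+\mathbf E\,k(T)^j\big),\qquad j\ge2. \tag{7}$$

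### Relaxed solutions

We regard matrix-valued measures as elements of $H^{-d}$ and write $[M]=\int\operatorname{tr}M$. *Data* are $\mathcal F_0$-measurable pairs $(u_0,e)$ such that $\|u_0\|^2\le e$ and $e$ has all moments. We define $\mathcal E_u$ by (2) with this $e$.

Let $X(u_0,e)$ be the set of adapted $u$, with paths in $C_wH\cap L^p_{\rm loc}W^{1,p}$, for which some progressive measure-valued process $M$ satisfies
$$u(t)=u_0+\int_0^t\operatorname{Div}(A(Du)-M)\,ds+B_t,\qquad M\ge u\otimes u,\quad [M]\le\mathcal E_u\quad\text{a.e.} \tag{8}$$
The set $X(u_0,e)$ increases with $e$. The *defect*
$$\rho_u=\mathcal E_u-\|u\|^2$$
is upper semicontinuous in $t$, hence nonnegative for all $t$. If $\rho_u=0$ a.e., then $M=u\otimes u$ and $u$ is a weak solution. Pathwise Leray–Hopf solutions belong to $X(u_0,\|u_0\|^2)$. By (7), all moments of $\sup_{[0,T]}\mathcal E_u$ and $\int_0^T\|Du\|_p^p$ are bounded uniformly on $X(u_0,e)$.

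We metrize $X(u_0,e)$ by convergence in probability in $C([0,\infty);H^{-1})\cap L^p_{\rm loc}W^{1,p}$. **This space is complete.** Indeed, let $u_n$ be Cauchy with limit $u$. By Fatou's lemma, $u$ is locally bounded in $H$, hence weakly continuous. Since $G^{1/2}$ is compact, $\mathcal E_{u_n}\to\mathcal E_u$ locally uniformly in probability, and so in every $L^j(\Omega)$. A weak limit of the $M_n$ in $L^2(\Omega\times(0,T);H^{-d})$, for all $T$, then satisfies (8) by convexity.

The same argument shows that if $u_n\to u$, then along a subsequence, a.s.,
$$\limsup_n\rho_{u_n}(t_n)\le\rho_u(t)\quad\text{whenever }t_n\to t. \tag{9}$$

Relaxed solutions can be restarted and concatenated at a bounded stopping time $\tau$. One uses the filtration $\mathcal F_{\tau+t}$, the noise $B_{\tau+t}-B_\tau$ and the data $(u(\tau),\mathcal E_u(\tau))$.

## 3. Existence of relaxed solutions

Call a progressive pair of matrix fields $(Q,S)$ *admissible* if $\int_0^T\!\int(|Q|^p+|S|^{p'})$ has all moments for every $T$. A *fluid with data $(u_0,e)$ and surplus $\delta\ge0$* is a progressive triple $(y,\Sigma,N)$, with $y$ valued in $H$ and $(Dy,\Sigma)$ admissible, such that a.e.
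$$y(t)=u_0+\int_0^t\operatorname{Div}(\Sigma-N)\,ds+B_t,\qquad N\ge y\otimes y,$$
$$[N(t)]+2\int_0^t\!\!\int(\Sigma:Dy+\delta)\le e+\mathcal I_y(t). \tag{10}$$
Such a $y$ has a weakly continuous version, which we use.

**Lemma 1.** *Let $(Q^0,S^0)$ be admissible and $\varepsilon\in(0,1]$. There is a fluid with data $(u_0,\|u_0\|^2)$ and surplus*
$$\kappa^{-1}\varepsilon^{-2}\phi(Q^0+\varepsilon Dy,\ S^0+\varepsilon\Sigma).$$

*Proof.* Let $\Pi_k$ be the Fourier–Galerkin projections of $H$. Solve
$$dy_k=\Pi_k\operatorname{Div}(\Sigma_k-y_k\otimes y_k)\,dt+\Pi_k\,dB,\qquad y_k(0)=\Pi_ku_0,$$
where $Q_k=Q^0+\varepsilon Dy_k$ and $\varepsilon\Sigma_k=A(Q_k)-S^0$. The drift is locally monotone, and
$$\varepsilon^2\Sigma_k:Dy_k\ge c|Q_k|^p-C(1+|Q^0|^p+|S^0|^{p'}).$$
A finite-dimensional equation with continuous, locally monotone, weakly coercive progressive coefficients has a unique global solution [15, Theorem 3.1.1]. Itô's formula gives (10) for $(y_k,\Sigma_k,y_k\otimes y_k)$ with $\delta=0$.

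By (7), the moments of $\sup_{[0,T]}\|y_k\|$ and $\int_0^T\!\int(|Dy_k|^p+|\Sigma_k|^{p'})$ are bounded in $k$. Pass to weak limits $y,\Sigma,N$ jointly in $(\omega,t,x)$. Progressive measurability, the linear equation, admissibility and $N\ge y\otimes y$ are preserved. Also $\mathcal I_{y_k}\rightharpoonup\mathcal I_y$.

Let $Q=Q^0+\varepsilon Dy$ and $S=S^0+\varepsilon\Sigma$ be the weak limits of $Q_k$ and $A(Q_k)$. Up to terms tending weakly to zero in $L^1$,
$$\varepsilon^2(\Sigma_k:Dy_k-\Sigma:Dy)=(A(Q_k)-A(Q)):(Q_k-Q).$$
By (5), the right side is at least $\kappa^{-1}\phi(Q,A(Q_k))$. Test the energy inequality with bounded nonnegative functions of $(\omega,t)$. Convexity of $\phi(Q,\cdot)$ then gives (10) with the stated surplus. ∎

**Proposition 2.** *Let $\varepsilon\in(0,1)$. Let $(y_0,\Sigma_0,N_0)$ be a fluid with data $(u_0,e)$ and surplus $\varepsilon^{-1}\phi(Dy_0,\Sigma_0)$. Put $e'=(1-\varepsilon)e+\varepsilon\|u_0\|^2$ and $b_0=\varepsilon^{-1}-1$. Then there is $v\in X(u_0,e')$ with*
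$$\rho_v\ge b_0\|v-y_0\|^2\ \text{ a.e.},\qquad \mathbf E\int_0^T\!\!\int\phi(Dv,\Sigma_0)\le C_T/b_0,$$
*where $C_T$ does not depend on $\varepsilon$.*

*Proof.* Put $\varepsilon_0=1$, $\varepsilon_n=\varepsilon\kappa^{n-1}$ for $n\ge1$, and $b_n=\varepsilon_{n+1}^{-1}-\varepsilon_n^{-1}$. Since $\kappa<1$, we have $b_n\to\infty$. For a sequence $(f_i)$, define the averages
$$\langle f\rangle_n=\sum_{i<n}(\varepsilon_i-\varepsilon_{i+1})f_i+\varepsilon_nf_n .$$
Every quadratic form $\mathsf q$, definite or not, satisfies
$$\langle\mathsf q(f)\rangle_n=\mathsf q(\langle f\rangle_n)+\sum_{i<n}b_i\,\mathsf q\big(\langle f\rangle_n-\langle f\rangle_i\big). \tag{11}$$
To see this, put $m_n=f_n$ and $\varepsilon_im_i=(\varepsilon_i-\varepsilon_{i+1})f_i+\varepsilon_{i+1}m_{i+1}$. Then $m_0=\langle f\rangle_n$ and $\langle f\rangle_n-\langle f\rangle_i=\varepsilon_{i+1}(m_{i+1}-f_i)$. Now sum over $i<n$ the two-point identities
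$$(\varepsilon_i-\varepsilon_{i+1})\mathsf q(f_i)+\varepsilon_{i+1}\mathsf q(m_{i+1})=\varepsilon_i\mathsf q(m_i)+b_i\varepsilon_{i+1}^2\mathsf q(m_{i+1}-f_i).$$

For $n\ge1$, construct $(y_n,\Sigma_n,N_n)$ inductively by Lemma 1, with parameter $\varepsilon_n$ and
$$(Q^0,S^0)=\sum_{i<n}(\varepsilon_i-\varepsilon_{i+1})(Dy_i,\Sigma_i).$$
Put $v_n=\langle y\rangle_n$, $S_n=\langle\Sigma\rangle_n$, $M_n=\langle N\rangle_n$ and $\phi_n=\phi(Dv_n,S_n)$. For every $i\ge0$, fluid $i$ has surplus $\delta_i=\phi_i/(\varepsilon_i\varepsilon_{i+1})$. Hence
$$\langle\delta\rangle_n=\sum_{i<n}b_i\phi_i+\varepsilon_{n+1}^{-1}\phi_n.$$
Apply (11) to the form $(Q,S)\mapsto Q:S$, and use (3):
$$\langle\Sigma:Dy\rangle_n\ge S_n:Dv_n+\sum_{i<n}b_i\big(\phi(Dv_n,S_i)-\phi_i\big)-(\varepsilon_n^{-1}-1)\phi_n .$$
In the sum of these two formulas, the terms $b_i\phi_i$ with $i<n$ cancel. Averaging (10) therefore gives, for $n\ge1$,
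$$[M_n(t)]+2\int_0^t\!\!\int\Big(F(Dv_n)+F^*(S_n)+\sum_{i\le n}b_i\,\phi(Dv_n,S_i)\Big)\le e'+\mathcal I_{v_n}(t). \tag{12}$$
Identity (11) also gives
$$M_n\ge v_n\otimes v_n+\sum_{i<n}b_i(v_n-v_i)\otimes(v_n-v_i).$$

By (7), each term on the left of (12) has moments bounded independently of $n$ and $\varepsilon$. Thus $Dv_n$ and $A^{-1}(S_n)$ are bounded in $L^p(\Omega\times(0,T)\times\mathbb T^d)$, and for $i\le n$,
$$\mathbf E\sup_{[0,T]}\|v_n-v_i\|^2+\mathbf E\int_0^T\!\!\int\phi(Dv_n,S_i)\le C_T/b_i.$$
By (6), $\|Dv_n-A^{-1}(S_i)\|_{L^p}^2\le C_T/b_i$ for $i\le n$.

Consequently $v_n\to v$ strongly, $Dv_n\to Dv$ in $L^p$, and $S_n\to A(Dv)$ in $L^{p'}$. Let $M$ be a weak limit of $M_n$. The averaged equation and (12) give (8) with $e'$. The two stated estimates are the case $i=0$ of the bounds above. ∎

**Corollary 3.**

(a) *$X(u_0,e)$ is nonempty for all data.*

(b) *For $u\in X(u_0,e)$ there are $u^\varepsilon\in X(u_0,(1-\varepsilon)e+\varepsilon\|u_0\|^2)$ with $u^\varepsilon\to u$ as $\varepsilon\to0$, both in the metric and in $L^2(\Omega\times(0,T);H)$.*

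(c) *If $X(u_0,\|u_0\|^2)$ has two distinct elements, then it has an element whose defect does not vanish a.e.*

*Proof.* For (a), use Lemma 1 with $Q^0=S^0=0$ and parameter $1$, and then Proposition 2 with $\varepsilon=\kappa$.

For (b), the fluid $(u,A(Du),M)$ has $\phi(Du,A(Du))=0$. So Proposition 2 applies for every $\varepsilon$, and (6) gives convergence of the gradients.

For (c), average the two fluids associated with $u^1\ne u^2$. Let $\bar Q$ and $\bar S$ be the averages of $Q_j=Du^j$ and $A(Q_j)$. By (5) and convexity,
$$\tfrac12\sum_jA(Q_j):Q_j-\bar S:\bar Q=\tfrac12\sum_j(A(Q_j)-A(\bar Q)):(Q_j-\bar Q)\ge\kappa^{-1}\phi(\bar Q,\bar S).$$
So Proposition 2 applies with $\varepsilon=\kappa$. In its proof, $M_n-v_n\otimes v_n\ge(1-\kappa)(N_0-y_0\otimes y_0)$ for $n\ge1$. Hence $\rho_v\ge\frac{1-\kappa}4\|u^1-u^2\|^2$ a.e. ∎

## 4. Jets

**Lemma 4.** *Fix $q\in(1,p_c)$ and unit vectors $\xi_1,\dots,\xi_m$. There are constants $C,K$ with the following property. For each $\Gamma\ge2$ and smooth $a=(a_1,\dots,a_m)$ on $\mathbb R\times\mathbb T^d$, there are smooth $w,E$, with $w(t)\in H$, such that*
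$$\partial_tw+\operatorname{Div}\Big(w\otimes w-\sum_ia_i^2\,\xi_i\otimes\xi_i\Big)=\operatorname{Div}E .$$
*The field $w(t)$ is a continuous function of $(t,a(t))$ and vanishes if $a(t)=0$. The field $E(t)$ is a continuous function of $(t,a(t),\partial_ta(t))$ and vanishes if $a(t)=\partial_ta(t)=0$. On any time interval where $\|a\|_{C^4}\le\Gamma$,*
$$\|E\|_1+\|w\|_{W^{1,q}}+\Big|\|w\|^2-\sum_i\|a_i\|_2^2\Big|\le C/\Gamma,\qquad \|w\|_{C^3}+\|E\|_{C^1}\le\Gamma^K .$$

*Proof.* It suffices to treat one direction $\xi$. For several directions, add the perturbations built with $\Gamma_1=\Gamma$ and $\Gamma_{i+1}=\Gamma_i^{K+1}$. The cross terms are then bounded by $\|w_i\|_\infty\|w_j\|_1\le C/\Gamma$ for $i<j$.

Since $d/q-d/2-1>0$, we can fix $N\ge1$ with $N(d/q-d/2-1)\ge3$. Put
$$\lambda=\lceil\Gamma^8\rceil,\qquad r=\lambda^{-N},\qquad \mathsf v=\lambda^{2-d}r^d,\qquad \mu=\lambda\mathsf v^{-1/2}.$$
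Take a unit vector $\zeta\perp\xi$ and $\Theta_0\in C_c^\infty(B_{1/2})$ with $\int(\partial_\zeta\Theta_0)^2=1$. Shrink $\Theta_0$ by the factor $r$ along $\xi$ and by $r\lambda^{-2}$ in the orthogonal directions. Repeat it with period $1/\lambda$, multiply by $r\lambda^{-2}\mathsf v^{-1/2}$, and evaluate at $x-\mu t\xi$. The resulting $\Theta$, and $\theta=\partial_\zeta\Theta$, satisfy
$$\int\theta^2=1,\qquad \partial_t\Theta=-\mu\partial_\xi\Theta,\qquad \|\nabla^j\partial_\xi^i\Theta\|_s\le C(r\lambda^{-2})^{1-j}r^{-i}\mathsf v^{1/s-1/2}.$$

Define
$$w_0=a\theta\xi,\qquad w_1=\xi\,\partial_\zeta(a\Theta)-\zeta\,\partial_\xi(a\Theta),\qquad w=w_1+\mu^{-1}\Pi(a^2\theta^2\xi).$$
The time derivative of the last term cancels $\Pi(\xi a^2\partial_\xi\theta^2)$. Hence the equation holds with
$$E=w\otimes w-w_0\otimes w_0+\mathcal R\big(\partial_tw_1+\xi(\theta^2-1)\partial_\xi a^2+\mu^{-1}\xi\theta^2\partial_ta^2\big).$$

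Fix $s>1$, depending only on $N$ and $d$, such that $\mathsf v^{1/s-1}\le\lambda^{1/2}$. Then:

- $\|w_0\|_2\le\Gamma$ and $\|w-w_0\|_2\le C\Gamma\lambda^{-2}+C\Gamma^2\mu^{-1}\mathsf v^{-1/2}\le C\Gamma^2/\lambda$.
- $\|\mathcal R\partial_tw_1\|_s\le C\|\partial_t(a\Theta)\|_s\le C\Gamma\mu\lambda^{-2}\mathsf v^{1/s-1/2}\le C\Gamma\lambda^{-1/2}$.
- By periodicity, $\theta^2-1=\operatorname{div}h$ with $\|h\|_s\le C\lambda^{-1}\mathsf v^{1/s-1}$. Since $f\operatorname{div}h=\operatorname{div}(fh)-h\cdot\nabla f$, the second term under $\mathcal R$ contributes at most $C\Gamma^2\lambda^{-1/2}$. The same bound holds for $|\|w_0\|_2^2-\|a\|_2^2|$.
- The third term under $\mathcal R$ contributes at most $C\Gamma^2\mu^{-1}\lambda^{1/2}\le C\Gamma^2\lambda^{-1/2}$.
- $\|w\|_{W^{1,q}}\le C\Gamma^2\lambda^2r^{-1}\mathsf v^{1/q-1/2}\le C\Gamma^2/\lambda$.

These give the first estimate. The second holds because all parameters and their inverses are bounded by fixed powers of $\Gamma$. ∎

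## 5. Proof of Theorem A

In this section $p<p_c$.

**Lemma 5.** *Let $u\in X(u_0,e)$, where $e\ge\|u_0\|^2+\delta$ a.s. for a constant $\delta>0$.*

(i) *There are $u_n\in X(u_0,e)$ with $u_n\to u$ and $\rho_{u_n}\to0$ locally uniformly on $(0,\infty)$, in probability.*

(ii) *Suppose $u_0$ and $e$ are deterministic. Then there are deterministic $u_{0,n}$ with $\|u_{0,n}\|^2\to e$, and $u_n\in X(u_{0,n},e)$, such that $u_n\to u$ both in the metric and in $L^2(\Omega\times(0,1);H)$.*

*Proof.* Throughout, $\mathcal E$ and $\rho$ are computed with $e$. By Corollary 3(b) and a diagonal argument, we may assume $u\in X(u_0,e-s)$ for a small constant $s>0$. It then suffices to prove the assertions on a fixed interval $[0,T]$, $T\ge1$, with limiting defect $s$ in place of $0$. Adding a nonnegative multiple of the identity to $M$, we arrange that $[M]=\mathcal E_u-s$.

Below we choose parameters $J,\ell,k,\Gamma$ in this order, each sufficiently far along its limit. The symbol $o(1)$ denotes quantities that then tend to zero in probability, uniformly on $[0,T]$.

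*Step 1: regularization.* Let $J$ be convolution with a Fejér kernel of high order. Put
$$U=Ju,\qquad R_J=JM-U\otimes U.$$
Jensen's inequality gives $R_J\ge0$. The mass $[R_J]$ agrees a.e. with the continuous process $r=\mathcal E_u-s-\|U\|^2$. For $t<0$, set $R_J=0$ in case (i) and $R_J=r(0)I/d$ in case (ii).

Let $R$ be a causal time mollification of $R_J$ at scale $\ell$. It is smooth, adapted and nonnegative, and
$$\|U\|^2+[R]\le\mathcal E_u-s+o(1). \tag{13}$$
Equality holds in (13) for $t\ge\ell$, and in case (ii) for all $t\ge0$.

Let $v$ solve
$$dv=\operatorname{Div}(A(Dv)-U\otimes U-R)\,dt+dB,\qquad v(0)=u_0.$$
The operator $-\operatorname{Div}A(D\,\cdot)$ is hemicontinuous, monotone, of growth $p-1$, and coercive up to a multiple of $\|\cdot\|^2$ on $H\cap W^{1,p}$. The forcing has all moments in $H$. By [15, Theorems 4.2.4 and 4.2.5], there is a unique adapted solution in $C_tH\cap L^p_tW^{1,p}$, and Itô's formula for the squared norm applies.

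The difference $Y=v-U$ satisfies
$$dY=\operatorname{Div}(A(Dv)-A(DU)+Z)\,dt+(1-J)\,dB,$$
where $Z=A(DU)-JA(Du)+R_J-R$. We have $Z\to0$ in $L^{p'}(\Omega\times(0,T)\times\mathbb T^d)$. Also $Y(0)\to0$ in $L^2(\Omega;H)$ and $\operatorname{tr}((1-J)G(1-J))\to0$. Itô's formula and the Burkholder–Davis–Gundy inequality give
$$\mathbf E\sup_{[0,T]}\|Y\|^2+\mathbf E\int_0^T\!\!\int(A(Dv)-A(DU)):DY\le o(1)\,(1+\|DY\|_{L^p}).$$
By (6), $\|DY\|_{L^p}^2\le o(1)(1+\|DY\|_{L^p})^{3-p}$. Since $3-p<2$, it follows that $v-U\to0$ in $C_tH\cap L^p_tW^{1,p}$, in probability.

*Step 2: perturbation.* For each $k$ there are finitely many unit vectors $\xi_i$ and smooth functions $\alpha_i$, with $\alpha_i(0)=0$, such that
$$\Big|Q-\sum_i\alpha_i(Q)^2\xi_i\otimes\xi_i\Big|\le1/k\qquad\text{for }0\le Q\le kI.$$
To obtain them, take a fine partition of unity by squares on this compact set. Choose a nonnegative matrix in each support, choosing $0$ whenever possible, and diagonalize it.

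In case (i) let $\chi=1$. In case (ii) let $\chi(t)\in[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ for $t\ge\ell$. Apply Lemma 4 with $q=p$ and $a_i=\chi\,\alpha_i(R)$. The $C^4$ norm of $a$ on $[0,T]$ is a.s. finite, so
$$\|E\|_1+\|w\|_{W^{1,p}}=o(1),\qquad \|w\|^2=\chi^2[R]+o(1).$$
The path $v([0,T])$ is compact in $L^2$, while $w$ is bounded in $L^2$ and tends to zero in $L^1$. Hence $\|v\otimes w\|_1=o(1)$.

The adapted process $\tilde u=v+w$ solves
$$d\tilde u=\operatorname{Div}\big(A(D\tilde u)-\tilde u\otimes\tilde u-(1-\chi^2)R-\tilde E\big)dt+dB,$$
where
$$\begin{aligned}\tilde E={}&E+\Big(\chi^2R-\sum_i a_i^2\xi_i\otimes\xi_i\Big)+(U\otimes U-v\otimes v)\\&-(v\otimes w+w\otimes v)+\big(A(D\tilde u)-A(Dv)\big).\end{aligned}$$
By (4), the last term has $L^1$ norm at most $C\|Dw\|_p^{p-1}$. So $\|\tilde E\|_1\le\beta$ for a continuous adapted process $\beta=o(1)$.

Set
$$\tilde M=\tilde u\otimes\tilde u+(1-\chi^2)R+\tilde E+|\tilde E|I.$$
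The last term is annihilated by $\operatorname{Div}$. We have $\tilde M\ge\tilde u\otimes\tilde u$ and
$$[\tilde M]\le m:=\|\tilde u\|^2+(1-\chi^2)[R]+2d\beta=\|U\|^2+[R]+o(1).$$
Moreover, $\tilde u\to u$ in $C_tH^{-1}\cap L^p_tW^{1,p}$, and $\sup_{[0,T]}\|\tilde u\|$ is bounded in probability. Hence $\mathcal E_{\tilde u}=\mathcal E_u+o(1)$. By (13),
$$m\le\mathcal E_{\tilde u}-s+o(1). \tag{14}$$

*Step 3: stopping.* Let $\tau=T\wedge\inf\{t:m(t)\ge\mathcal E_{\tilde u}(t)\}$. By (14), $\mathbf P(\tau=T)\to1$.

In case (i), $\tilde u(0)=u_0$. In case (ii), $\tilde u(0)$ is deterministic and $\|\tilde u(0)\|^2=e-s+o(1)$. So in both cases $\|\tilde u(0)\|^2\le e$. By continuity, $\|\tilde u(\tau)\|^2\le\mathcal E_{\tilde u}(\tau)$, and (8) holds up to time $\tau$. By (7), $\mathcal E_{\tilde u}(\tau)$ has all moments.

Continue $\tilde u$ after $\tau$ by Corollary 3(a). This gives an element of $X(\tilde u(0),e)$ that agrees with $\tilde u$ on $[0,T]$ with probability tending to one.

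In case (i), equality in (13) shows that its defect on $[\ell,T]$ is $s+o(1)$. In case (ii), $w=0$ for $t\ge\ell$, so $\tilde u\to u$ in $L^2(0,1;H)$ in probability. The uniform moment bounds give the required convergence in mean square. ∎

**Proof of part 1.** Let $X=X(u_0,\|u_0\|^2)$, a nonempty complete metric space. Define
$$\Psi_n(u)=\sup\big\{\min(\rho_u(s),\rho_u(t),1):\ s,t\in[0,n],\ |s-t|\ge1/n\big\}.$$
By (9) and Fatou's lemma, the set $O_n=\{u\in X:\mathbf E\Psi_n(u)<1/n\}$ is open.

To see that $O_n$ is dense, fix $u\in X$ and $\delta=1/(2n)$. Put
$$\tau=(n+1)\wedge\inf\{t:\rho_u(t)\ge\delta\}.$$
Then $\rho_u<\delta$ on $[0,\tau)$. On the event $\Omega_1=\{\tau<n+1\}\in\mathcal F_\tau$, upper semicontinuity gives $\rho_u(\tau)\ge\delta$.

If $\mathbf P(\Omega_1)>0$, apply Lemma 5(i) under $\mathbf P(\cdot\mid\Omega_1)$ to the solution restarted at $\tau$. Leave $u$ unchanged before $\tau$ and outside $\Omega_1$. We obtain $u_k\to u$ in $X$ with $\rho_{u_k}\to0$ uniformly on $[\tau+\delta,n]$, in probability. Two times at distance at least $1/n$ cannot both lie in $[\tau,\tau+\delta]$. Hence $\limsup_k\mathbf E\Psi_n(u_k)\le\delta$, and $O_n$ is dense.

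By Baire's theorem, $\bigcap_nO_n$ is dense in $X$. Since $\Psi_n$ increases with $n$, every $u$ in this set has $\Psi_n(u)=0$ a.s. for all $n$. Thus $\rho_u$ is nonzero at no more than one time. It follows that $M=u\otimes u$ and that $u$ is conservative. We have shown that **conservative solutions are dense in $X$**.

**Proof of part 2.** If $X$ is a single point, the first alternative holds. Otherwise, Corollary 3(c) gives $v\in X$ whose defect does not vanish a.e. This $v$ is a limit of conservative solutions but is not one of them. So there are infinitely many.

**Proof of part 3.** Fix $\bar u\in H$ and $\varepsilon>0$, and put $e=\|\bar u\|^2+\varepsilon$. Let $\mathcal Y$ be the union of the sets $X(a,e)$ over deterministic $a\in H$ with $\|a\|^2\le e$. It is complete by the argument of Section 2. Let
$$O=\Big\{u\in\mathcal Y:\ \mathbf E\int_0^1\rho_u\,dt>\varepsilon/2,\quad \langle u(0),\bar u\rangle>\|\bar u\|^2-\varepsilon\Big\}.$$
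This set contains $X(\bar u,\|\bar u\|^2)$, so it is nonempty. In its closure $\overline O$, each set $\{\|u(0)\|^2>e-1/n\}$ is open, and is dense by Lemma 5(ii).

Baire's theorem gives $u\in\overline O$ with $\|u(0)\|^2=e$. Then $\|u(0)-\bar u\|^2\le3\varepsilon$. Weak lower semicontinuity of the norm gives $\mathbf E\int_0^1\rho_u\,dt\ge\varepsilon/2$. As in part 2, the datum $u(0)$ has infinitely many conservative solutions. ∎

## 6. A quantitative perturbation

If $d=3$, let $q=6/5$ and assume $p\le3/2$. If $d\ge4$, assume $p<p_c$ and fix $q\in(p,p_c)$ with $W^{1,q}\subset L^{p_c}$. Put $\mathcal W=L^2\cap W^{1,q}$.

**Lemma 6.** *There are constants $C,K$, absolute if $d=3$, with the following property. Let $\Gamma\ge2$, and let $R$ be a smooth matrix field on $\mathbb R\times\mathbb T^d$ with $\|R\|_{C^4}\le\Gamma$. Then there are $w,E$, with $w(t)\in H$, such that*
$$\partial_tw+\operatorname{Div}(w\otimes w-R)=\operatorname{Div}E,$$
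$$\|E\|_1+\|w\|_{W^{1,1}}+\|w\|_{p_c}\le C/\Gamma,\qquad \|w\|_{C^3}+\|E\|_{C^1}\le\Gamma^K, \tag{15}$$
*and such that whichever one we choose of the following estimates holds for all $t$:*
$$\|w(t)\|_{\mathcal W}^2\le C(\|R(t)\|_1+1/\Gamma), \tag{16}$$
$$\int_t^{t+1}\|\nabla w\|_q^p\,ds\le C\Gamma^{-1/2}. \tag{17}$$
*The pair $(w,E)(t)$ is a measurable function of $t$ and $R|_{[t-1/2,t]}$. It vanishes if this restriction vanishes.*

*Proof.* Let $\xi$ range over the coordinate vectors $e_i$ and the vectors $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $\xi\otimes\xi$ span the symmetric matrices and sum to $dI$. Write $Q=\sum_\xi l_\xi(Q)\,\xi\otimes\xi$ with $l_\xi$ linear, and put $c_\xi(Q)=l_\xi(Q)+C_0|Q|$ with $C_0$ large. Then
$$|Q|\le c_\xi(Q)\le C|Q|,\qquad \sum_\xi c_\xi(Q)\,\xi\otimes\xi=Q+C_0d|Q|I.$$

If $d\ge4$, take a smooth cutoff $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Apply Lemma 4 to $a_\xi=\chi(\Gamma|R|)\,c_\xi(R)^{1/2}$, with a suitable fixed power of $\Gamma$ as parameter. Add $(\chi(\Gamma|R|)^2-1)R$ to $E$. All assertions follow, including both (16) and (17).

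Now let $d=3$, and set
$$L=\Gamma^{-2},\quad \ell=\Gamma^{-18},\quad N=\lceil\Gamma^{20}\rceil,\quad \tau=\Gamma^{-115},\quad r=\Gamma^{-120}.$$

*Step 1: a localized vortex.* On $\mathbb R^3$, write $\mathcal V[f]=f\xi-\nabla\partial_\xi\Delta^{-1}f$. Let $m=\frac{15}4(1-|x|^2)_+$, so that $\int m=2\pi$. Then $V=\mathcal V[m]$ is Hill's spherical vortex:
$$V=\begin{cases}\xi+\frac32\big((1-2|x|^2)\xi+(x\cdot\xi)x\big),&|x|\le1,\\[2pt] -\frac12\nabla\big(x\cdot\xi/|x|^3\big),&|x|\ge1.\end{cases}$$
It is Lipschitz, and it solves $\partial_\xi V=\operatorname{div}(V\otimes V)+\nabla P$. Indeed, $\operatorname{curl}V\times(V-\xi)$ is a constant multiple of the gradient of $(1-|x|^2)_+((x\cdot\xi)^2-|x|^2)$.

Let $\varphi=\ell^{-3}\varphi_0(\cdot/\ell)$, where $\varphi_0\in C_c^\infty(B_1)$ is radial and nonnegative with integral $2\pi$. Put
$$f=r^{-3/2}m(\cdot/r)-r^{3/2}\varphi,\qquad V_r=r^{-3/2}V(\cdot/r),\qquad W=\mathcal V[f]=V_r-r^{3/2}\mathcal V[\varphi].$$
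Since $f$ is radial with integral zero, $\Delta^{-1}f$ and $W$ are supported in $B_\ell$. We may therefore regard $W$ as the field $\Pi(f\xi)$ on $\mathbb T^3$. By scaling,
$$\|W\|_{\mathcal W}\le C,\qquad \|W\|_{W^{1,1}}\le Cr^{1/2},\qquad \|W-V_r\|_{L^2(\mathbb R^3)}\le C(r/\ell)^{3/2}.$$

On $\mathbb R^3$ we have $r^{-3/2}\partial_\xi W=\operatorname{div}(V_r\otimes V_r-\varphi\,\xi\otimes\xi)+\nabla P'$. Outside $B_\ell$ we can take $P'=-|V_r|^2/2$, so $P'$ is integrable. Periodizing gives
$$r^{-3/2}\partial_\xi W=\operatorname{Div}(W\otimes W-\varphi\,\xi\otimes\xi-E_0),\qquad \|E_0\|_1\le C(r/\ell)^{3/2}.$$
Also $W=\operatorname{Div}E_1$ with $E_1=\mathcal R(f\xi)$. The function $f$ has mean zero and support in $B_\ell$, and $\|f\|_1\le Cr^{3/2}$. Duality with $W^{1,6}\subset C^{1/2}$ therefore gives $\|E_1\|_{6/5}\le Cr^{3/2}\ell^{1/2}$.

*Step 2: one flight.* Fix $\alpha\in C_c^\infty(0,1)$ with $2\pi\int\alpha^2=1$. For an amplitude $a\in[\Gamma^{-1/2},C\Gamma^3]$, put $h=Lr^{3/2}/a$. A *flight* from $y$ in direction $\xi$ is the field
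$$w^f=a\,\alpha(t/h)\,W(x-x(t)),\qquad x(t)=y+L\xi\int_0^{t/h}\alpha,\qquad 0\le t\le h.$$
Since $x'=a\alpha r^{-3/2}\xi$, Step 1 gives
$$\partial_tw^f+\operatorname{Div}(w^f\otimes w^f-\Sigma)=\operatorname{Div}E^f,\qquad \Sigma=a^2\alpha(t/h)^2\varphi(x-x(t))\,\xi\otimes\xi,$$
with
$$\|E^f\|_1\le Ca^2\big((r/\ell)^{3/2}+\ell^{1/2}/L\big)\le C/\Gamma.$$

*Step 3: one cycle.* On $[j\tau,(j+1)\tau]$, freeze $R_j=R(j\tau)$. To obtain (16), take $a^2=C_1(\|R_j\|_1+1/\Gamma)$. To obtain (17), take $a^2=C_1\Gamma^6$.

For each $\xi$ and each point $y$ of the grid of mesh $1/N$, run
$$n_{y,\xi}=\big\lfloor\tau\,c_\xi(R_j(y))/(N^3a^2h)\big\rfloor$$
flights. All flights are run one after another, in a fixed order. Their total duration is at most $C\tau a^{-2}(\|R_j\|_1+\Gamma/N)$, which is at most $\tau$ if $C_1$ is large. Set $w^f=0$ and $\Sigma=E^f=0$ for the remaining time.

Let $\bar\Sigma$ be the time average of $\Sigma$ over the cycle. Each flight stays within $CL$ of its starting point, and $N^{-3}\sum_y\varphi(x-y)=2\pi+O(1/(N\ell))$. Hence
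$$\Big|\bar\Sigma-\sum_\xi c_\xi(R_j)\,\xi\otimes\xi\Big|\le C\Big(\Gamma L+\frac\Gamma{N\ell}+\frac{N^3a^2h}\tau\Big)\le C/\Gamma .$$
The corrector $w^c(t)=\int_{j\tau}^t\operatorname{Div}(\bar\Sigma-\Sigma)\,ds$ vanishes at both ends of the cycle, and
$$\|w^c\|_{W^{1,\infty}}\le C\tau a^2\ell^{-6}\le C/\Gamma.$$

Thus $w=w^f+w^c$ solves the required equation with
$$E=E^f+(w\otimes w-w^f\otimes w^f)+\Big(\bar\Sigma-\sum_\xi c_\xi(R_j)\xi\otimes\xi\Big)+(R_j-R).$$
The first bound of (15) follows, because $ar^{1/2}\le C/\Gamma$ and $W^{1,1}\subset L^{6/5}$. We also have $\|w^f\|_{\mathcal W}\le Ca$, which gives (16) for the first choice of $a$. For the second choice, the flights occupy a fraction at most $C\Gamma^{-5}$ of each cycle. Since $a^p\le C\Gamma^{9/2}$, this gives (17).

*Step 4: smoothing.* The space-time Lipschitz norm of $w$ is at most $\Gamma^{K'}$, with $K'$ absolute. Mollify the equation causally in space and time at scale $\Gamma^{-2K'-2}$. The quadratic commutator and the change in $R$ are $O(1/\Gamma)$, and we put them into $E$. This preserves the preceding estimates and gives the second bound of (15). ∎

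## 7. Proof of Theorem B

We work on the canonical space of a two-sided Wiener process, with the Wiener shift $\vartheta_t$. Call a process *equivariant* if $f(t,\omega)=f(0,\vartheta_t\omega)$ and $f(0)$ depends only on past increments.

**Setup.** For $\mu\ge1$, let
$$z(t)=\int_{-\infty}^te^{\mu(t-s)\Delta}dB_s.$$
This process is equivariant and solves $dz=\operatorname{Div}(2\mu Dz)\,dt+dB$. Expansion in eigenfunctions gives
$$\mathbf E\|\nabla z\|_2^2=\operatorname{tr}G/(2\mu),\qquad \mathbf E\|z(t)-z(s)\|^2_{H^{1+\sigma/2}}\le C|t-s|^{\sigma/2}.$$
Put $\beta=\sigma/8$. By Gaussianity and Kolmogorov's criterion, $Z=1+\|z\|_{C^\beta([-1,1];H^{1+\beta})}$ has all moments. Fix a normalized eigenfunction $\psi\in H$ of $\Delta$ with $\langle G\psi,\psi\rangle>0$, and a real number $s_0$.

We construct equivariant fields $v_n,H_n$ and deterministic $\Lambda_n\ge1$ with
$$\partial_tv_n=-\operatorname{Div}H_n,\qquad \|v_n\|_{C^2}+\|H_n\|_{C^1}\le\Lambda_n,$$
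starting from $v_0=s_0\psi$ and $H_0=0$. Put
$$u_n=z+v_n,\qquad R_n=A(Du_n)-u_n\otimes u_n-2\mu Dz+H_n.$$
Then
$$du_n=\operatorname{Div}(A(Du_n)-u_n\otimes u_n-R_n)\,dt+dB. \tag{18}$$
Write $\|R\|_*=\mathbf E\sup_{[0,1]}\|R(t)\|_1$. Constants $C$ below do not depend on $n$ or on the parameters $\Gamma_n$.

**One step.** Let $\Gamma=\Gamma_n\ge\Lambda_n$ be large, and put $\ell=\Gamma^{-1/(d+6)}$. On $[-1,1]$ we have $\|R_n(t)\|_1\le C\Lambda_n^2Z^2$. By (4), a translation of size $\ell$ in space, or in time within this interval, changes $R_n$ by at most $C\Lambda_n^2Z^2\ell^{\beta(p-1)}$ in $L^1$.

Lemma 6 uses an origin of time, which we read off from the noise. The process $\langle z(t),\psi\rangle$ is a nondegenerate scalar Ornstein–Uhlenbeck process. Call $t$ a *marker* if at time $t$ this process reaches a fixed positive level for the first time since its last zero. Almost surely, the markers $T_j$ form a locally finite set, unbounded in both directions. Choose the level so high that $[-4,1]$ contains a marker with probability at most $\ell$.

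Call $t$ *good* if $\|R_n(t)\|_1\le1/\ell$ and $[t-3,t]$ contains no marker. Let $\tilde R$ be the causal space-time mollification of $\mathbf 1_{\rm good}R_n$ at scale $\ell$. Then
$$\|\tilde R\|_{C^4}\le C\ell^{-d-5}\le\Gamma.$$
All times in $[-1,1]$ are good outside an event of probability at most $C\Lambda_n^2\ell$. By the Cauchy–Schwarz inequality,
$$\|R_n-\tilde R\|_*\le C\Lambda_n^3\ell^{\beta(p-1)}. \tag{19}$$

On $[T_j+2,T_{j+1}+2)$, define $w,E$ by applying Lemma 6 to $\tilde R$ with time origin $T_j$. Use (17) if $n=0$ and (16) if $n\ge1$. Since $\tilde R=0$ on $[T_j+\ell,T_j+3]$, the pair $(w,E)$ vanishes on $[T_j+1,T_j+3]$ for any choice of origin. So the pieces join smoothly, the estimates hold globally, and $(w,E)$ is equivariant.

Put $w_n=w-\mathbf E\langle w(0),\psi\rangle\,\psi$, and add $w_n\otimes w_n-w\otimes w$ to $E$. The subtracted coefficient is $O(1/\Gamma)$. Hence the equation and estimates of Lemma 6 hold for $w_n$, after increasing $K$ by one.

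Now set
$$v_{n+1}=v_n+w_n,\qquad H_{n+1}=H_n+w_n\otimes w_n-\tilde R-E.$$
We may take $\Lambda_{n+1}=\Gamma_n^{3K}$. The new stress is
$$R_{n+1}=(R_n-\tilde R)-E-u_n\otimes w_n-w_n\otimes u_n+A(Du_n+Dw_n)-A(Du_n).$$
We have
$$\|u_n\otimes w_n\|_1\le C\|u_n\|_{H^1}\|w_n\|_{p_c},$$
and the last difference has $L^1$ norm at most $C\|Dw_n\|_1^{p-1}$. Together with (15) and (19), this gives
$$\|R_{n+1}\|_*\le C\Lambda_n^3\Gamma_n^{-2c},\qquad c=\frac{\beta\min(p-1,1/5)}{2d+12}.$$

**Convergence.** Put $b=9K/c$ and $\Gamma_{n+1}=\Gamma_n^b$. If $\Gamma_0$ is large, then $\Lambda_n^3\le\Gamma_n^c$ for all $n$. So $\|R_n\|_*\le C\Gamma_n^{-c/b}$ for $n\ge1$. By (16),
$$\mathbf E\sup_{[0,1]}\|w_n\|_{\mathcal W}^2\le C\Gamma_n^{-c/b},\qquad n\ge1.$$

Let $\theta=c/(8bK)$, and assume
$$p<q/(1-\theta/2). \tag{20}$$
This is automatic if $d\ge4$, or if $d=3$ and $p\le6/5$. For $d=3$ and $6/5\le p\le3/2$, the number $\theta$ depends only on $\sigma$. With that value, define
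$$p^*(\sigma)=\tfrac65(1-\theta/2)^{-1}\in\big(\tfrac65,\tfrac32\big).$$
Then (20) holds for every $p<p^*$.

Take $\gamma=\min(\beta,\theta/4)$, and let $\mathcal Z=C^\gamma([0,1];H^\gamma\cap W^{1+\gamma,p})$. Interpolate first in integrability, using (20), and then in space and time regularity. This gives
$$\|w\|_{\mathcal Z}\le C\|w\|_{C([0,1];\mathcal W)}^{1-\theta}\|w\|_{C^3}^\theta.$$
Consequently
$$(\mathbf E\|w_n\|_{\mathcal Z}^2)^{1/2}\le C\Gamma_n^{K\theta-(1-\theta)c/(2b)}\le C\Gamma_n^{-c/(8b)},\qquad n\ge1. \tag{21}$$
Thus $u_n$ converges in $L^2(\Omega;\mathcal Z)$ to an equivariant process $u$. Since $\|R_n\|_*\to0$, we can pass to the limit in (18). So $u$ is a stationary weak solution with the stated regularity.

**Energy inequality.** By stationarity, (17) and interpolation,
$$\mathbf E\|\nabla w_0(0)\|_p^p=\mathbf E\int_0^1\|\nabla w_0\|_p^p\,dt\le C\Gamma_0^{2K\theta-1/4}.$$
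The exponent is negative. With (21), we obtain, as $\Gamma_0\to\infty$,
$$(\mathbf E\|Du(0)\|_p^p)^{1/p}\le\big(\operatorname{tr}G/(2\mu)\big)^{1/2}+|s_0|\,\|D\psi\|_p+o(1).$$
Recall that $A(Q):Q\le C|Q|^p$ and $\operatorname{tr}G>0$. Choose $\mu$ large, then any sufficiently small $|s_0|$, and then $\Gamma_0$ large. This gives
$$2\,\mathbf E\int A(Du):Du<\operatorname{tr}G.$$
For a stationary process, this implies the energy inequality in mean.

**Mixing and multiplicity.** The Wiener shift is mixing, and $(u,B)$ is a factor of it. So $(u,B)$ is mixing. By construction, $\mathbf E\langle u(0),\psi\rangle=s_0$. As $s_0$ ranges over an interval, we obtain a continuum of distinct laws. ∎
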